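\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Uniqueness and stability of vortex solitons]
{Uniqueness and non-degeneracy of vortex solitons for general nonlinearities, and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least action vortex of a given degree for a planar nonlinear
Schr\"odinger equation is unique and radially non-degenerate, for a class of
nonlinearities which may be sublinear or negative at infinity.
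As an application, we show that large vortex solitons of degree one for the
cubic-quintic equation and its generalizations are fully non-degenerate,
linearly stable under all perturbations, and orbitally stable under odd ones.
Their spectral stability was found numerically by Pego and Warchall.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the uniqueness, the non-degeneracy and the stability
of vortex solutions of the planar problem
\begin{equation}\label{eq:1.1}
-\Delta\phi=g(\phi)\ \text{in }\R^2,\qquad \phi(x)\to0\ \text{as }|x|\to\infty .
\end{equation}
Here $g:[0,\infty)\to\R$ is extended to $\mathbb C$ by $g(se^{i\alpha})=g(s)e^{i\alpha}$.
A \emph{vortex of degree} $m\in\{1,2,\dots\}$ is a solution of the form
$\phi=e^{im\vartheta}u(r)$ in polar coordinates, so that
\begin{equation}\label{eq:1.2}
u''+\frac1ru'-\frac{m^2}{r^2}u+g(u)=0,\qquad u(0)=u(\infty)=0 .
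\end{equation}

For $m=0$ the theory is well developed. Positive solutions exist under almost
optimal conditions \cite{BGK,BL}, and their uniqueness goes back to
\cite{Kw,Mc,ST}. Adachi, Shibata and Watanabe \cite{ASW} obtained uniqueness and
non-degeneracy for nonlinearities which may be sublinear or negative at infinity;
see also \cite{LR}. Sign-changing radial solutions were recently treated in
\cite{T,P1}. A main use of such results is the stability of standing waves; for the
ground states of the planar cubic-quintic equation, see \cite{P2}.

Much less is known for $m\ge1$. Existence is due to Iaia and Warchall
\cite{IW1,IW2}. For the pure power, Mizumachi proved that the positive profile is
unique \cite{Mz1} and that vortices of large degree are unstable \cite{Mz2}; see
also \cite{P3} for inverse-square potentials. With competing nonlinearities,
computations show a different picture. Quiroga-Teixeiro and Michinel \cite{QM}
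observed stable vortices for the cubic-quintic equation, and Pego and Warchall
\cite{PW} found that they become spectrally stable when they are large enough.
These computations are the starting point of \cite{CM}. To the best of our
knowledge, neither the uniqueness of these vortices nor their spectral stability
has been proved. We address both questions.

Let $G(s)=\int_0^sg$, and let $K_g=sg'/g$ and $K_G=sg/G$ be the growth functions.
We use the hypotheses of \cite{ASW}:
\begin{itemize}
\item[(G1)] $g\in C^1[0,\infty)$ vanishes at $0$, and $g'(0)<0$.
\item[(G2)] For some $0<b<\tilde b\le\infty$, $g$ is positive on $(b,\tilde b)$ and
negative on $(0,b)\cup(\tilde b,\infty)$. Its positive zeros are simple.
\item[(G3)] $G$ takes a positive value.
\item[(G4)] $K_g$ is non-increasing on $(b,\tilde b)$.
\item[(G5)] $K_g\le1$ on $(0,b)$.
\end{itemize}
For $m\ge2$ only, we add
\begin{itemize}
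\item[(G6)] $K_g(s)\ge1$ whenever $s\in(b,\tilde b)$ and $sg(s)+4G(s)<0$.
\end{itemize}
All six conditions hold for $-s+s^p$ with $p>1$, for $-\lambda s+s^3/(1+s^2)$ with
$0<\lambda<1$, and for $-\lambda s+s^3-s^5$ with $0<\lambda<3/16$. In the last
case $K_g<1$ means $s^2>1/2$, and $(sg+4G)/s^2=-3\lambda+2s^2-\frac53s^4$ is
concave in $s^2$ and positive at $s^2=1/2$ and at $s=\tilde b$.

A positive solution of \eqref{eq:1.2} is called a \emph{ring solution} if it is
non-decreasing up to some radius and non-increasing afterwards. Let $X$ be the
space of real functions with $\int_0^\infty(u'^2+u^2/r^2+u^2)\,r\,dr<\infty$. The
\emph{action} of $u\in X$ is
$\int_0^\infty\big(\frac12u'^2+\frac{m^2}{2r^2}u^2-G(u)\big)r\,dr$.
On $L^2(r\,dr)$ we consider
\[
L_+=-\partial_r^2-\frac1r\partial_r+\frac{m^2}{r^2}-g'(u),\qquad
L_-=-\partial_r^2-\frac1r\partial_r+\frac{m^2}{r^2}-\frac{g(u)}u .
\]

\begin{theorem}\label{thm:1}
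Assume (G1)--(G5), and also (G6) if $m\ge2$. Then \eqref{eq:1.2} has exactly one
ring solution $u$. The operator $L_+$ has trivial kernel and exactly one negative
eigenvalue. The non-trivial solutions in $X$ with least action are $u$ and $-u$.
\end{theorem}

We use the shooting method of \cite{Kw,Mc,ASW}. The comparison functions of these
papers require a monotone profile, whereas $u$ first rises and then falls. We
link the two arcs through identities of Tang \cite{T}. His argument relies on the
positivity of the energy and of the Pohozaev function, and both can be negative
for \eqref{eq:1.2}. We replace this positivity by a Riccati barrier on the rising
arc and by a phase plane argument on the falling arc.

Our application concerns the equation
\begin{equation}\label{eq:1.3}
i\partial_t\psi+\Delta\psi+f(\psi)=0,\qquad (t,x)\in\R\times\R^2 .
\end{equation}
Put $g_\lambda(s)=f(s)-\lambda s$ and $G_\lambda(s)=\int_0^sg_\lambda$. We assume:
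\begin{itemize}
\item[(F1)] $f\in C^1[0,\infty)$, $f(0)=f'(0)=0$, and $f'$ has at most polynomial growth.
\item[(F2)] For some $\lambda_*>0$, $g_{\lambda_*}$ satisfies (G2) with
$\tilde b=s_*<\infty$, and $G_{\lambda_*}(s_*)=0$. For all $\lambda<\lambda_*$ close to
$\lambda_*$, $g_\lambda$ satisfies (G1)--(G5).
\end{itemize}
These conditions hold for $f(s)=s^q-s^p$ whenever $1<q<p$ (see \cite{LR}). In the
cubic-quintic case $\lambda_*=3/16$. Let $\phi=e^{i\vartheta}u(r)$ be the vortex of
degree one given by Theorem \ref{thm:1} for $g=g_\lambda$. Then $e^{i\lambda t}\phi$
solves \eqref{eq:1.3}. The linearized equation is $\partial_t\chi=-i\cL\chi$, where
the $\R$-linear operator $\cL$ is the Hessian at $\phi$ of
$\int_{\R^2}\big(\frac12|\nabla\psi|^2-G_\lambda(|\psi|)\big)dx$.

\begin{theorem}\label{thm:2}
Assume (F1) and (F2). There is $\lambda_0<\lambda_*$ such that the following hold for
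every $\lambda\in(\lambda_0,\lambda_*)$.
\begin{itemize}
\item[\rm(i)] $\operatorname{Ker}\cL=\operatorname{span}_\R\{i\phi,\partial_1\phi,\partial_2\phi\}$,
and $\cL$ has Morse index $3$.
\item[\rm(ii)] Every $H^1$ solution of $\partial_t\chi=-i\cL\chi$ satisfies
\[
\|\chi(t)\|_{H^1}\le C_\lambda(1+|t|)\|\chi(0)\|_{H^1}.
\]
The spectrum of $-i\cL$ lies on the imaginary axis.
\item[\rm(iii)] For each $\varepsilon>0$ there is $\varepsilon'>0$ such that, if
$\psi_0(-x)=-\psi_0(x)$ and $\|\psi_0-\phi\|_{H^1}<\varepsilon'$, then the solution of
\eqref{eq:1.3} with $\psi(0)=\psi_0$ is global and
\[
\sup_{t\in\R}\inf_{\alpha\in\R}\|\psi(t)-e^{i\alpha}\phi\|_{H^1}<\varepsilon .
\]
\end{itemize}
\end{theorem}

The linear growth in (ii) comes from Galilean boosts and changes of frequency, so
it cannot be improved. Odd perturbations include the mode which splits the ring
into two pieces.

\begin{remark}\rm
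Theorem \ref{thm:1} does not exclude positive solutions with several local maxima.
By the Appendix, $L_+$ would have at least two negative eigenvalues at such a solution.
Theorem \ref{thm:2} makes no claim for $m\ge2$, nor about nonlinear stability under
non-odd perturbations, for which \cite{CM} describes a possible instability
mechanism. The computations of \cite{PW} indicate that a restriction
$\lambda>\lambda_0$ is necessary.
\end{remark}

In Section 2 we classify the shooting parameters and deduce Theorem \ref{thm:1}
from three propositions, which are proved in Section 3. Section 4 contains the
proof of Theorem \ref{thm:2}. The Appendix treats least action solutions.

\section{Preliminaries and classification of the shooting parameters}

In Sections 2 and 3 we make the assumptions of Theorem \ref{thm:1}. We denote by
$\zeta$ the unique zero of $G$ in $(b,\tilde b)$.

\begin{lemma}\label{lem:K}
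\begin{itemize}
\item[\rm(i)] $K_G$ is strictly decreasing on $(b,\zeta)$ and on $(\zeta,\tilde b)$,
and $K_G(\zeta+)=\infty$.
\item[\rm(ii)] Let $s\in(\zeta,\tilde b)$ with $k:=K_G(s)\ge2$, and put
$\Psi_k(\sigma)=kG(\sigma)-\sigma g(\sigma)$. Then $\Psi_k\le0$ on $[0,s]$,
$\Psi_k<0$ on $[b,\zeta]$, and $\Psi_k'\ge0$ on $[s,\tilde b)$.
\end{itemize}
\end{lemma}

\begin{proof}
On $(b,\tilde b)$ the function $D=(1+K_g)G-sg$ satisfies $dD=G\,dK_g$ in the sense of
measures. By (G4), $D\le D(\zeta)<0$. Since $K_G'=gD/G^2$, (i) follows.
On $[s,\tilde b)$ we get $1+K_g<K_G\le k$, hence $\Psi_k'=g(k-1-K_g)\ge0$.
By (G5), $g(\sigma)/\sigma$ is non-decreasing on $(0,b]$, so $kG\le2G\le\sigma g$ there.
The sign of $\Psi_k$ is clear on $[b,\zeta]$, and follows from (i) on $(\zeta,s]$.
\end{proof}

A dot will stand for $r\frac d{dr}$. The equation in \eqref{eq:1.2} becomes
\begin{equation}\label{eq:ode}
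\ddot u=m^2u-r^2g(u).
\end{equation}
We recall some standard facts. The solutions which vanish at the origin and are
positive near it are $u(r,d)=dr^m(1+O(r^2))$, $d>0$. They are $C^1$ in $d$, and the
variation $\delta=\partial_du=r^m(1+O(r^2))$ solves $L_+\delta=0$. These expansions
may be differentiated. A positive solution which tends to zero at infinity
satisfies $u'/u\to-\sqrt{-g'(0)}$. Differentiating \eqref{eq:1.2}, we get
\begin{equation}\label{eq:trans}
(L_++r^{-2})u'=2m^2r^{-3}u .
\end{equation}
If $u>0$ and $\dot u=\ddot u=0$ at some point, then $\dddot u=-2m^2u<0$ there. Hence
\begin{equation}\label{eq:strict}
\dot u>0\ \text{ on any open interval where $u$ is positive and non-decreasing.}
\end{equation}
The energy and the Pohozaev function are
\[
E=\tfrac12u'^2+G(u),\qquad H=\tfrac12(\dot u^2-m^2u^2)+r^2G(u),
\]
and they satisfy
\begin{equation}\label{eq:EH}
\dot E=r^{-2}\dot u\,(m^2u-\dot u),\qquad \dot H=2r^2G(u),\qquad H(0)=0 .
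\end{equation}
For the variation we introduce
\[
Q=\dot u\dot\delta-\ddot u\delta,\qquad M=\dot u\delta-u\dot\delta,\qquad
\xi=\delta/\dot u,\qquad \eta=r^2\xi .
\]
Direct differentiation gives
\begin{equation}\label{eq:QM}
\dot Q=2r^2g\delta,\quad \dot M=r^2(ug'-g)\delta,\quad
\dot\xi=\frac{Q}{\dot u^2},\quad \dot\eta=\frac{r^2(Q+2\dot u\delta)}{\dot u^2}.
\end{equation}

The \emph{rising arc} of $u(\cdot,d)$ is the maximal interval $(0,r_0)$ on which
$\dot u>0$ and $u<\tilde b$. Let $\mu(d)=u(r_0-)$ and
\[
\cD=\{d>0\ ;\ \zeta<\mu(d)<\tilde b\}.
\]
For $d\in\cD$, \eqref{eq:ode} shows that $r_0<\infty$ and $\dot u(r_0)=0$. The
\emph{falling arc} is then the maximal interval $(r_0,r_*)$ on which $u>0$ and
$\dot u\le0$. We split $\cD$ into
\begin{align*}
\cN&=\{d\in\cD\ ;\ r_*<\infty,\ u(r_*)=0\},\\
\cG&=\{d\in\cD\ ;\ r_*=\infty,\ u(\infty)=0\},\qquad
\cP=\cD\setminus(\cN\cup\cG).
\end{align*}
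By \eqref{eq:EH}, $E$ decreases where $u$ does. Therefore
\begin{equation}\label{eq:Epos}
E>0\ \text{ on }[r_0,r_*)\quad\text{for }d\in\cN\cup\cG .
\end{equation}
For the same reason $G(u)>0$ at the maximum of a ring solution, and $g(u)>0$ there
by \eqref{eq:ode}. In view of \eqref{eq:strict}, the ring solutions are exactly the
$u(\cdot,d)$ with $d\in\cG$.

\begin{proposition}\label{prop:rise}
Let $\mu(d)>\zeta$. Then $\delta>0$ on the rising arc, and $Q>0$ at those points of
this arc where $u\ge\zeta$. If $d\in\cD$, then $\ddot u(r_0)<0$ and $\delta(r_0)>0$.
\end{proposition}

\begin{proposition}\label{prop:fall}
Let $d\in\cN\cup\cG$. Then $\dot u<0$ on $(r_0,r_*)$. If $k_0=K_G(u(r_0))$ and
$r_\zeta$ is the first point after $r_0$ where $u=\zeta$, then
\begin{equation}\label{eq:Theta}
\dot u^2-m^2u^2+k_0r^2G(u)>0\quad\text{on }[r_0,r_\zeta].
\end{equation}
\end{proposition}

The third proposition says, in the terminology of \cite{Kw,Mc}, that every
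$d\in\cG$ is strictly admissible.

\begin{proposition}\label{prop:adm}
If $d\in\cG$, then $\delta$ has exactly one zero in $(0,\infty)$, and
$\delta(r)\to-\infty$ as $r\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The assertion on $L_+$ follows from Proposition \ref{prop:adm} and Sturm's oscillation
theorem. By Lemma \ref{lem:A}, it remains to show that $\cG$ has at most one element.

\emph{Step 1: $\cD$ is an open interval.}
It is open, and $r_0$ is continuous on it, because $\ddot u(r_0)<0$.
Fix $s\in(\zeta,\tilde b)$. On the open set $\{d\ ;\ \mu(d)>s\}$ let $r_s(d)$ be the
point of the rising arc where $u=s$. By Proposition \ref{prop:rise},
\[
\partial_d\log r_s=-\xi(r_s)<0,\qquad
\partial_d\big[\dot u(r_s)\big]=\frac{Q(r_s)}{\dot u(r_s)}>0 .
\]
Suppose that a component of this set has a finite right end point $d^*$. As
$d\uparrow d^*$, $r_s$ decreases to a positive limit. The function $u(\cdot,d^*)$ is
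non-decreasing up to this radius and reaches $s$ there with positive slope. By
\eqref{eq:strict}, $\mu(d^*)>s$, a contradiction. Thus $\mu(d)>s$ implies $\mu(d')>s$
for all $d'>d$, and $\cD$ is an interval.

\emph{Step 2: $\cN$ and $\cP$ are open.}
For $\cN$, this follows from $\ddot u(r_0)<0$ and $\dot u<0$ on $(r_0,r_*]$.
Let $d\in\cP$. If $r_*<\infty$, there is $r>r_0$ with $\dot u(r)>0$ and $u>0$ on $(0,r]$.
If $r_*=\infty$, then $u(\infty)=b$, so there is $r>r_0$ with $E(r)<0$ and $u>0$ on
$(0,r]$. Each of these conditions is open and, by \eqref{eq:Epos}, excludes $\cN\cup\cG$.

\emph{Step 3: conclusion.}
Let $d_0\in\cG$. Choose $\varepsilon>0$ with $g'<0$ on $[0,\varepsilon]$. By Proposition
\ref{prop:adm} there is $\rho>r_0$ with $u(\rho)<\varepsilon$, $\delta(\rho)<0$ and
$\dot\delta(\rho)<0$. For $d$ near $d_0$ put $v=u(\cdot,d)-u(\cdot,d_0)$. Then $v(\rho)$
and $\dot v(\rho)$ have the sign of $d_0-d$. Moreover $\ddot v$ has the sign of $v$ for
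$r\ge\rho$, as long as $0\le u(r,d)\le\varepsilon$. If $d>d_0$, it follows that
$u(\cdot,d)$ decreases until it vanishes, so $d\in\cN$. If $d<d_0$, then $u(\cdot,d)$
cannot decrease to zero, so $d\in\cP$.

Hence $\cG$ is closed and discrete in $\cD$. The interval between two consecutive
points of $\cG$ would be covered by the disjoint open sets $\cN$ and $\cP$, and would
meet both. This is impossible.
\end{proof}

\section{Strict admissibility of ring solutions}

\subsection{The rising arc}
Let $\mu(d)>\zeta$. All statements of this subsection refer to the rising arc.
By \eqref{eq:EH}, $H<0$ as long as $u\le\zeta$; in particular $\dot u<mu$ when $u=\zeta$.
The identity
\[
\big(r^m(\dot u-mu)\big)^{\textstyle\cdot}=-r^{m+2}g(u)
\]
shows that $\dot u>mu$ as long as $u\le b$, and that the inequality $\dot u<mu$
persists once it holds.

\begin{lemma}\label{lem:bog}
Where $u\le\zeta$, put $a=r\sqrt{-2G(u)}$. Then $|\dot u-a|\le mu$, with strict
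inequality where $u<b$.
\end{lemma}

\begin{proof}
The bound $\dot u-a<mu$ follows from $H<0$. The bound $a-\dot u\le mu$ is equivalent to
$S\ge0$, where $S=\frac12(u'+mu/r)^2+G(u)$. We have $S(0)\ge0$ and
\[
\dot S=(m-1)(u'+mu/r)^2-mug(u),
\]
so $S>0$ while $u\le b$. Also $S>0$ when $u=\zeta$. At a zero of $S$,
\[
\dot S=|G(u)|\big(2(m-1)+mK_G(u)\big).
\]
By Lemma \ref{lem:K} (i), the last factor is strictly decreasing in $r$. So a zero
with $\dot S\le0$ cannot be followed by a zero with $\dot S\ge0$, and $S$ is never negative.
\end{proof}

Our barrier is the positive part $\Lambda_+$ of
\[
\Lambda=H-2r^2G(u)=\tfrac12(\dot u^2-m^2u^2)-r^2G(u).
\]

\begin{proof}[Proof of Proposition \ref{prop:rise}]
By the remarks above, $\Lambda>0$ where $u\le b$, and $\Lambda<0$ where $u\ge\zeta$. Put
\[
\Xi=2r^2g(u)\dot u+\dot\Lambda_+-\Lambda_+^2/\dot u^2 .
\]
Almost everywhere on $\{\Lambda\le0\}$ we have $\Xi=2r^2g(u)\dot u>0$. On $\{\Lambda>0\}$,
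\eqref{eq:EH} gives $\Xi=a^2-\Lambda^2/\dot u^2$, and
$2(a\dot u-\Lambda)=m^2u^2-(\dot u-a)^2\ge0$ by Lemma \ref{lem:bog}. Thus $\Xi\ge0$, and
$\Xi>0$ near the origin.

Let $Y=Q+\Lambda_+\xi$. By \eqref{eq:QM},
\[
\dot Y=\frac{\Lambda_+}{\dot u^2}\,Y+\Xi\,\xi,\qquad
\dot\xi=\frac{Y-\Lambda_+\xi}{\dot u^2}.
\]
Moreover $Y(0)=0$, $\xi(0)=1/(md)$, and $\Lambda_+/\dot u^2\le a/\dot u=O(r)$ near the
origin. The first equation gives $Y>0$ as long as $\xi>0$, and the second then prevents
$\xi$ from vanishing. Therefore
\begin{equation}\label{eq:Y}
\xi>0\quad\text{and}\quad Q>-\Lambda_+\xi\qquad\text{on }(0,r_0).
\end{equation}
Where $u\ge\zeta$, $Q$ is thus positive and increasing. For $d\in\cD$ we obtain
$-\ddot u(r_0)\delta(r_0)=Q(r_0)>0$, which completes the proof.
\end{proof}

If $m=1$, the function $E_1=E+u^2/(2r^2)$ satisfies $\dot E_1=-(u'-u/r)^2$. For
$d\in\cG$ it follows that
\begin{equation}\label{eq:E1}
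0<E_1\le d^2,\qquad r^2E_1=H+u^2=\dot u^2-\Lambda .
\end{equation}
Hence $\Lambda_+<\dot u^2$ on $(0,r_0)$, and \eqref{eq:Y} yields
\begin{equation}\label{eq:m1}
Q+\dot u\delta>0,\quad\text{that is,}\quad \frac{\delta'}{\delta}>\frac{u''}{u'}
\qquad\text{on }(0,r_0).
\end{equation}

\begin{lemma}[Key lemma]\label{lem:key}
If $d\in\cG$, then $\dot\eta>0$ on $(0,r_0)$.
\end{lemma}

\begin{proof}
We must show that $W=Q+2\dot u\delta$ is positive. For $m=1$ this follows from
\eqref{eq:m1}. Let $m\ge2$, and put
\[
Z=2m^2u-2\dot u-r^2g(u),\qquad \Phi=\frac32u'^2+\frac{m^2u^2}{2r^2}+G(u).
\]
Then $r^2\Phi=2\dot u^2-\Lambda$, and a computation gives
\[
\dot W=2W+2Z\delta,\qquad r^2\dot\Phi=2\dot uZ+\dot u^2-m^2u^2 .
\]
Near the origin $W>0$. Suppose that $W$ has a first zero $\rho_1<r_0$. Then
$Z(\rho_1)\le0$, and $\Phi(\rho_1)<0$ by \eqref{eq:Y}. By Lemma \ref{lem:bog}, at $\rho_1$
we have $3\dot u^2+m^2u^2<a^2\le(\dot u+mu)^2$. Hence $\dot u<mu$ and $u>b$ at $\rho_1$,
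and therefore on $[\rho_1,r_0)$.

Since $\Phi>0$ when $u=\zeta$, $\Phi$ has a first zero $\rho_2$ in $(\rho_1,r_0)$. There
$\dot\Phi\ge0$, so $Z(\rho_2)>0$. Together with $\Phi(\rho_2)=0$, this gives
\[
r^2ug(u)<2m^2u^2\le-4r^2G(u)\quad\text{at }\rho_2 .
\]
By (G6) and (G4), $g(u)/u$ is non-decreasing on $[\rho_1,\rho_2]$. On this interval,
\[
(Z/u)^{\textstyle\cdot}=-2\big(m^2-\dot u^2/u^2\big)-r^2\big(g(u)/u\big)^{\textstyle\cdot}<0 .
\]
This contradicts $Z(\rho_1)\le0<Z(\rho_2)$.
\end{proof}

\subsection{The falling arc}

\begin{proof}[Proof of Proposition \ref{prop:fall}]
On $[r_\zeta,r_*)$ we have $G(u)\le0$, so $\dot u<0$ by \eqref{eq:Epos}. Also $H$
decreases there to a non-negative limit, so $H(r_\zeta)>0$. This is \eqref{eq:Theta}
at $r_\zeta$.

On $[r_0,r_\zeta)$ we set
\[
\theta=-\dot u/u\ge0,\qquad h=-\frac{H}{r^2G(u)},\qquad K=K_G(u).
\]
By Lemma \ref{lem:K} (i), $K$ is non-decreasing in $r$. From \eqref{eq:ode} and \eqref{eq:EH},
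\begin{equation}\label{eq:sys}
u^2\dot\theta=r^2G(u)\,(K-2-2h),\qquad \dot h=-2(1+h)+hK\theta .
\end{equation}
Since $u^2(m^2-\theta^2)=2r^2G(u)(1+h)$, for $h>-1$ we also have
\begin{equation}\label{eq:sys2}
\theta<m,\qquad \dot\theta=(m^2-\theta^2)\Big(\frac{K}{2(1+h)}-1\Big).
\end{equation}
At $r_0$ we have $\theta=0$ and $\dot\theta>0$, so $h_0:=h(r_0)\in(-1,\frac{k_0-2}2)$.
The left side of \eqref{eq:Theta} equals $r^2G(u)(k_0-2-2h)$. It therefore suffices to
prove that $h\le h_0$, which also gives $\dot\theta>0$ and hence $\dot u<0$.

Note that $\dot h<0$ whenever $-1<h\le0$. This settles the case $h_0\le0$. If $h_0>0$, it
is enough to show that $\dot h<0$ as long as $h>0$. Suppose that $\dot h$ has a first zero
$\rho$, with $h(\rho)>0$. On $[r_0,\rho]$ we have $\dot\theta>0$, so this part of the
trajectory is a graph $h=\bar h(\theta)$, $K=\bar K(\theta)$. Extend $\bar h$ and $\bar K$
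by constants for $\theta\ge\theta(\rho)$. Then $\bar h$ is $C^1$ and non-increasing.

By \eqref{eq:sys} and \eqref{eq:sys2}, $\dot h-\bar h'(\theta)\dot\theta$ is a function
$F(\theta,h,K)$. For $h>0$ and $0\le\theta\le m$, it is non-decreasing in $K$ and locally
Lipschitz in $h$. The quantity $F(\theta,\bar h(\theta),\bar K(\theta))$ vanishes for
$\theta\le\theta(\rho)$ and is positive for larger $\theta$. For $r\ge\rho$ we have
$K\ge\bar K(\theta)$. Hence $y=h-\bar h(\theta)$ satisfies $y(\rho)=0$ and, locally,
$\dot y\ge-C|y|$ as long as $h>0$. Thus $y\ge0$, and $h\ge h(\rho)>0$ on $[\rho,r_\zeta)$.
This contradicts $H(r_\zeta)>0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:adm}}
Put $T_k=\frac{k-2}2Q-M$. By \eqref{eq:QM},
\begin{equation}\label{eq:T}
\dot T_k=r^2\Psi_k'(u)\delta,\qquad
\big(T_k-\eta\Psi_k(u)\big)^{\textstyle\cdot}=-\Psi_k(u)\dot\eta ,
\end{equation}
the second identity being valid where $\dot u\ne0$. For $m=0$, identities of this kind
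are the basis of \cite{T}.

\emph{Step 1: $\delta$ has a zero.}
By Proposition \ref{prop:rise}, $\delta>0$ on $(0,r_0]$. The function
$P=(Q+\dot u\delta)/r$ satisfies
\[
P(r_0)>0,\qquad \dot P=\delta\,(2m^2u-\dot u)/r,\qquad (r\xi)^{\textstyle\cdot}=P/u'^2 .
\]
If $\delta$ were positive on $(r_0,\infty)$, we would have $\xi<0$ there and
$r\xi\to+\infty$. So $\delta$ has a first zero $r_\delta>r_0$, and
$Q(r_\delta)=\dot u\dot\delta>0$.

\emph{Step 2: if $r_\delta<r_\zeta$, then $Q>0$ on $[r_\delta,r_\zeta]$.}
Let $k=\max\{2,K_G(u(r_\delta))\}$. Choose $s\in(\zeta,u(r_\delta)]$ with $K_G(s)=k$, and
let $r_s$ be the point of the rising arc where $u=s$. We integrate the second identity
of \eqref{eq:T} over $(0,r_s)$. Since $\Psi_k(s)=0$, Lemmas \ref{lem:K} (ii) and
\ref{lem:key} give $T_k(r_s)>0$. On $[r_s,r_\delta]$ we have $u\ge s$ and $\delta\ge0$, so
$T_k$ is non-decreasing there. Thus
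\[
0<T_k(r_\delta)=\dot\delta\,\Big(\frac{k-2}2\,\dot u+u\Big)\Big|_{r=r_\delta}.
\]
As $\dot\delta(r_\delta)<0$, this forces $k>2$. Hence $s=u(r_\delta)$ and $k>k_0$.

Suppose that $Q$ has a first zero $\rho$ in $(r_\delta,r_\zeta]$. By \eqref{eq:QM}, $\xi>0$
and $\dot\eta>0$ on $(r_\delta,\rho]$. So \eqref{eq:T} shows that $T_k-\eta\Psi_k(u)>0$ at
$\rho$. On the other hand, $Q(\rho)=0$ gives $M=\xi(\dot u^2-u\ddot u)$ at $\rho$, and so
\[
T_k-\eta\Psi_k(u)=-\xi\big(\dot u^2-m^2u^2+kr^2G(u)\big)\quad\text{at }\rho .
\]
This is negative by \eqref{eq:Theta}, a contradiction.

\emph{Step 3: the tail.}
Let $\rho=\max\{r_\delta,r_\zeta\}$ and $U=Q-2\eta G(u)$. By Steps 1 and 2,
$\delta<0$ on $(r_\delta,\rho]$, $\eta(\rho)\ge0$ and $U(\rho)=Q(\rho)>0$. By \eqref{eq:QM},
\[
\dot U=-2G(u)\dot\eta,\qquad u'^2\,\dot\eta=U+2\eta\big(u'^2+G(u)\big).
\]
On $[\rho,\infty)$ we have $G(u)\le0$, and $u'^2+G(u)>0$ by \eqref{eq:Epos}. Therefore
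$U$ and $\eta$ increase, and $\dot\eta\ge U(\rho)/u'^2$. In particular $\delta$ has no
further zero. Since $u'/u$ has a negative limit, integration over $(r-1,r)$ gives
$\eta\ge c/(ru'^2)$ for large $r$. Hence $\delta=\eta u'/r\to-\infty$. \qed

\section{Application to the stability of vortex solitons}

In this section $m=1$, $g=g_\lambda$, and $\lambda<\lambda_*$ is close to $\lambda_*$.
The letters $c$ and $C$ denote positive constants independent of $\lambda$. We write
$\|\cdot\|_J$ for the norm of $L^2(J,r\,dr)$, and omit $J$ when $J=(0,\infty)$.

\subsection{Fourier decomposition}
We expand a perturbation as $\chi=e^{i\vartheta}(\chi_1+i\chi_2)$, with real functions
\[
\chi_1=\sum_{j\in\mathbb Z}A_j(r)e^{ij\vartheta},\qquad
\chi_2=\sum_{j\in\mathbb Z}iB_j(r)e^{ij\vartheta}.
\]
The modes $j<0$ are determined by the modes $j>0$. We have
\[
\langle\cL\chi,\chi\rangle=2\pi\cQ_0(A_0,B_0)+4\pi\sum_{j\ge1}\cQ_j(A_j,B_j),
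\]
where $\cQ_j$ is the Hermitian form of
\[
\cL_j=\begin{pmatrix}L_++j^2/r^2&-2j/r^2\\-2j/r^2&L_-+j^2/r^2\end{pmatrix}.
\]
With $\sigma(A,B)=(B,A)$, the linearized equation reads
$\partial_t(A_j,B_j)=i\sigma\cL_j(A_j,B_j)$. It conserves $\cQ_j$ and the form
\[
\cK(A,B)=2\operatorname{Re}\int_0^\infty A\bar B\,r\,dr .
\]
Translations and boosts produce $e_0=(u',u/r)$ and $e_1=(0,ru)$, which satisfy
\begin{equation}\label{eq:e}
\begin{gathered}
\cL_1e_0=0,\qquad \cL_1e_1=-2\sigma e_0,\\
\cK(e_0)=\cK(e_1)=0,\qquad \langle\sigma e_0,e_1\rangle=-\|u\|^2 .
\end{gathered}
\end{equation}

It suffices to prove the inequalities below for real $A,B\in C_c^\infty(0,\infty)$.
Indeed the forms have real coefficients, and $C_c^\infty(\R^2\setminus\{0\})$ is dense
in $H^1(\R^2)$. For an interval $J$, and with $\varphi=B/u$, we put
\begin{gather*}
q_+^J(A)=\int_J(A'^2+VA^2)\,r\,dr,\qquad V=\frac2{r^2}-g'(u),\\
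q_-^J(B)=\int_Ju^2\Big(\varphi'^2+\frac{\varphi^2}{r^2}\Big)r\,dr,\qquad
\cQ_1^J=q_+^J(A)+q_-^J(B)-4\int_JAB\,\frac{dr}r .
\end{gather*}
Since $L_-u=0$, we have $\cQ_1=\cQ_1^{(0,\infty)}$. Let
$L=L_++r^{-2}=-\partial_r^2-r^{-1}\partial_r+V$. If $z>0$ on $J$ and $\gamma=A/z$, then
Picone's identity reads
\begin{equation}\label{eq:picone}
q_+^J(A)=\|z\gamma'\|_J^2+\int_J\frac{Lz}z\,A^2\,r\,dr+\Big[r\frac{z'}zA^2\Big]_{\partial J}.
\end{equation}

\subsection{The shape of a large vortex}
By (F2), $\tilde b\to s_*$ and $G(\tilde b)\to0$ as $\lambda\uparrow\lambda_*$. We can fix
$s_1\in(0,s_*)$ and $c_0>0$, independent of $\lambda$, such that
\[
g'\le-c_0\ \text{ on }[s_1,\tilde b],\qquad G(s)\le-cs^2\ \text{ on }[0,s_1].
\]
Let $R_1<R$ be the two radii at which $u=s_1$.

\begin{lemma}\label{lem:shape}
We have $R_1\le C$, and $R\to\infty$ as $\lambda\uparrow\lambda_*$. There is a constant
$R_2\ge R_1$, independent of $\lambda$, such that
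\begin{equation}\label{eq:shape}
c\le r^3u'\le C\ \text{ on }[R_2,R-\sqrt R],\qquad r^3u'\le C\ \text{ on }[R_2,R].
\end{equation}
Moreover $|u'|\le C$ everywhere, and $cu\le-u'\le Cu$ on $[R,\infty)$.
\end{lemma}

\begin{proof}
From $(r^3(u/r)')'=-r^2g(u)$ we get $|(u/r)'|\le C$, hence $d\le u(1)+C\le C$. By
\eqref{eq:E1}, $|u'|\le C$. So $G(u)\le-c$ on $[R_1-c,R_1]$ and on $[R,R+c]$.
By \eqref{eq:EH} and \eqref{eq:E1},
\begin{gather*}
2\int_0^{R_1}|G(u)|\,r\,dr=-H(R_1)<s_1^2,\\
0=\int_0^\infty G(u)\,r\,dr\le\tfrac12R^2G(\tilde b)-cR .
\end{gather*}
The first relation bounds $R_1$, and the second gives $R\to\infty$.

On $[R,\infty)$, \eqref{eq:Epos} shows that $\omega=-u'/u\ge c$. Also
$\omega'\ge\omega^2-\omega-C$ there. As $\omega$ does not blow up, $\omega\le C$.

Fix a large constant $\rho\ge R_1$ and a small constant $\nu>0$. On $[\rho,R]$ we have
$c_0\le V\le C$ and $Le^{\pm\nu r}\ge0$. Both $L(r^{-3})$ and $Lu'=2u/r^3$ lie between
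$cr^{-3}$ and $Cr^{-3}$ there. Since $|u'|\le C$ and $u'(R)<0$, the maximum principle gives
\[
cr^{-3}-Ce^{-\nu(r-\rho)}-Ce^{-\nu(R-r)}\le u'\le Cr^{-3}\quad\text{on }[\rho,R].
\]
This implies \eqref{eq:shape}.
\end{proof}

Thus the vortex consists of a core of bounded size, a long plateau, and a wall near
$r=R$. Its maximum point satisfies $r_0>R-\sqrt R$. By \eqref{eq:shape} and the mean value
theorem for $\log u'$, every interval $[\rho,\frac54\rho]\subset[R_2,R-\sqrt R]$ contains a
point where
\begin{equation}\label{eq:mvt}
r|u''|\le Cu' .
\end{equation}
We choose such a point $r_1\in[R/5,R/4]$, and set
\[
I=(0,r_1),\qquad O=(r_1,\infty),\qquad O_1=(r_1,R-\sqrt R),\qquad O_2=(R-\sqrt R,\infty).
\]

\subsection{Auxiliary estimates}
We begin with the outer region.

\begin{lemma}\label{lem:out}
The following estimates hold:
\begin{gather}
q_+^O(A)+CR\,A(R)^2\ge c\|A\|_O^2+cR\,A(r_1)^2,\label{eq:o1}\\
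q_+^O(A)\ge c\|A\|_{O_1}^2+cR\,A(r_1)^2-CR^{-1/2}\|A/r\|_O^2,\label{eq:o2}\\
\|B\|_O^2\le CR^2q_-^O(B),\qquad \|B\|_{O_2}^2\le CR^{3/2}q_-^O(B).\label{eq:o3}
\end{gather}
\end{lemma}

\begin{proof}
On $(R,\infty)$ we have $(ru^2)'\le-c\,ru^2$. An integration by parts gives
\begin{equation}\label{eq:hardy}
\|u\gamma\|_{(R,\infty)}^2\le C\|u\gamma'\|_{(R,\infty)}^2+CR\,\gamma(R)^2 .
\end{equation}
Apply \eqref{eq:picone} on $(R,\infty)$ with $z=-u'$. This function is comparable to $u$,
and $Lz/z\ge-CR^{-3}$ by \eqref{eq:trans}. By \eqref{eq:hardy},
\[
q_+^{(R,\infty)}(A)\ge c\|A\|^2_{(R,\infty)}-CR\,A(R)^2 .
\]
On $(r_1,R)$ we have $V\ge c_0$, so $q_+^{(r_1,R)}(A)$ controls $\|A\|_{(r_1,R)}^2$ and
$R\,A(r_1)^2$. This proves \eqref{eq:o1}.

Next we take $z=r^{-5/2}u-u'$ on $O$. By Lemma \ref{lem:shape}, $z$ is positive, it is
comparable to $r^{-5/2}$ on $O_1$, and $z\ge cu$ on $(R,\infty)$. We compute
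\[
Lz=r^{-5/2}\Big(g(u)-ug'(u)+\frac{5u'}r-\frac{21u}{4r^2}\Big)-\frac{2u}{r^3}.
\]
On $(r_1,R)$ we have $g-ug'\ge c_0s_1$. Hence $Lz/z\ge0$ on $(r_1,R)$, and $Lz/z\ge c$ on
$O_1$. On $(R,\infty)$ we have $Lz/z\ge-Cr^{-5/2}$. By \eqref{eq:mvt}, $r|z'|\le Cz$ at
$r_1$. So \eqref{eq:picone} gives
\[
q_+^O(A)\ge\|z\gamma'\|_{O_1}^2+c\|A\|_{O_1}^2-CR^{-1/2}\|A/r\|_O^2-CA(r_1)^2 .
\]
By the trace inequality on $(r_1,r_1+1)$, the sum of the first two terms controls
$R\,A(r_1)^2$. This proves \eqref{eq:o2}.

Finally, $u\ge s_1$ on $[r_1,R]$ and $4\le R/r_1\le5$. The Sobolev inequality in the
variable $\log r$ gives $\varphi^2\le Cq_-^O(B)$ on $[r_1,R]$. Together with
\eqref{eq:hardy}, this proves \eqref{eq:o3}.
\end{proof}

In the inner region we write $A=u'\alpha$ and $B=u\beta/r$. Factoring out the translation
mode in this way is a device from the stability theory of the Ginzburg--Landau vortex
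\cite{Mi,DFK}. By \eqref{eq:picone}, \eqref{eq:trans} and an integration by parts in $q_-^I$,
\begin{equation}\label{eq:in}
\begin{split}
\cQ_1^I=\int_I\Big(ru'^2\alpha'^2+\frac{u^2}r\beta'^2
&+\frac{2uu'}{r^2}(\alpha-\beta)^2\Big)dr\\
&+r_1\frac{u''(r_1)}{u'(r_1)}A(r_1)^2-B(r_1)^2 .
\end{split}
\end{equation}
The last term makes $\cQ_1$ indefinite. It can be compensated by adding a suitable
multiple of $\cK$, which amounts to passing to a rotating frame.

\begin{lemma}\label{lem:rot}
Let $\Omega=2/r_1^2$ and $w=2/(r_1^2+r^2)$. Then
\[
\cQ_1^I+2\Omega\int_IAB\,r\,dr\ge
\int_I\Big(ru'^2\alpha'^2+\frac{u^2}r(\beta'-rw\beta)^2\Big)dr-CA(r_1)^2 .
\]
\end{lemma}

\begin{proof}
We have $AB\,r=uu'\alpha\beta$, and $uu'>0$ on $I$. Minimizing over $\alpha$, we find for
$r\le r_1$ that
\[
\frac2{r^2}(\alpha-\beta)^2+2\Omega\alpha\beta
\ge\frac2{r_1^2}\Big(2-\frac{r^2}{r_1^2}\Big)\beta^2\ge2w\beta^2 .
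\]
Since $w'=-rw^2$,
\[
\frac{u^2}r\beta'^2+2uu'w\beta^2=(u^2w\beta^2)'+\frac{u^2}r(\beta'-rw\beta)^2 .
\]
The integral of $(u^2w\beta^2)'$ over $I$ equals $B(r_1)^2$. We conclude by
\eqref{eq:in} and \eqref{eq:mvt}.
\end{proof}

\subsection{The Fourier modes}

\begin{proposition}\label{prop:j2}
For $j\ge2$ we have $\cQ_j(A,B)\ge\|A/r\|^2+\|B/r\|^2$.
\end{proposition}

\begin{proof}
Since $\cQ_j-\cQ_2=(j-2)\int\big((j+2)(A^2+B^2)-4AB\big)\frac{dr}r\ge0$, we may assume
$j=2$. Put $p=q_-^O(B)+3\|B/r\|_O^2$. From
$\cQ_2-\cQ_1=\int(3A^2+3B^2-4AB)\frac{dr}r$ and \eqref{eq:in}, we get
\begin{align*}
\cQ_2\ge{}&\|A/r\|_I^2+\|B/r\|_I^2-CA(r_1)^2-B(r_1)^2\\
&+q_+^O(A)+3\|A/r\|_O^2+p-8\int_OAB\,\frac{dr}r .
\end{align*}
As $u$ increases on $[r_1,2r_1]$,
\[
p\ge u(r_1)^2\int_{r_1}^{2r_1}(\dot\varphi^2+4\varphi^2)\frac{dr}r
\ge2\tanh(2\log2)\,B(r_1)^2=\tfrac{30}{17}B(r_1)^2 .
\]
By \eqref{eq:o3},
\[
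8\int_{O_1}|AB|\frac{dr}r\le\frac CR\big(\|A\|_{O_1}^2+p\big),\qquad
8\int_{O_2}|AB|\frac{dr}r\le\|A/r\|_O^2+CR^{-1/2}p .
\]
Using \eqref{eq:o2}, we obtain $\cQ_2\ge\|A/r\|^2+\|B/r\|_I^2+\frac13p$ for large $R$.
It remains to note that $p\ge4\|B/r\|_O^2$.
\end{proof}

\begin{proposition}\label{prop:j1}
\begin{itemize}
\item[\rm(i)] $\cQ_1+\Omega\cK$ is positive definite on $\{A(R)=0\}$.
\item[\rm(ii)] $\cL_1$ has exactly one negative eigenvalue, and $e_0$ spans its kernel.
\end{itemize}
\end{proposition}

\begin{proof}
On $O$, the coefficient of $AB$ in $\cQ_1$ and in $\cQ_1+\Omega\cK$ is bounded by
$CR^{-2}$. By \eqref{eq:o3}, the corresponding integrals are at most
$CR^{-1}(\|A\|_O^2+q_-^O(B))$. Hence \eqref{eq:o1} and Lemma \ref{lem:rot} give
\begin{align*}
\cQ_1+\Omega\cK+CR\,A(R)^2\ge{}&c\|A\|_O^2+\tfrac12q_-^O(B)\\
&+\int_I\Big(ru'^2\alpha'^2+\frac{u^2}r(\beta'-rw\beta)^2\Big)dr .
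\end{align*}
This extends to the form domain by Fatou's lemma. If the right side vanishes, then
$A=B=0$ on $O$. On $I$, the functions $\alpha$ and $\beta$ then solve homogeneous first order
equations and vanish at $r_1$, so they are zero. This proves (i).

The same argument, with \eqref{eq:in} in place of Lemma \ref{lem:rot}, shows that $\cQ_1$
is positive definite on $\{A(R)=B(r_1)=0\}$. So $\cL_1$ has at most two non-positive
eigenvalues, counted with multiplicity. One of them is $0$, by \eqref{eq:e}. Another is
negative, since $u'$ changes sign and thus $\cQ_1(|u'|,u/r)<\cQ_1(e_0)=0$.
\end{proof}

\begin{proposition}\label{prop:j0}
We have $\langle L_+^{-1}u,u\rangle<0$, and $L_+$ is positive definite on $\{u\}^\perp$.
\end{proposition}

\begin{proof}
Let $q_0^J(A)=q_+^J(A)-\|A/r\|_J^2$, so that $q_0=q_0^{(0,\infty)}$ is the form of $L_+$.
We first show that
\begin{equation}\label{eq:gap}
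q_0^I(A)\ge c\|A\|_I^2 .
\end{equation}
Fix a large constant $\rho$, and take $\rho_1\in[\rho,\frac54\rho]$ satisfying
\eqref{eq:mvt}. Put $\gamma=A/\delta$ on $(0,\rho_1]$. By $L_+\delta=0$, Picone's identity
and \eqref{eq:m1},
\[
q_0^{(0,\rho_1)}(A)\ge\|\delta\gamma'\|_{(0,\rho_1)}^2-CA(\rho_1)^2 .
\]
Since $g'(u)\le-c_0$ on $(\rho_1,r_1)$,
\[
q_0^{(\rho_1,r_1)}(A)\ge c\|A\|_{(\rho_1,r_1)}^2+c\rho\,A(\rho_1)^2 .
\]
These constants do not depend on $\rho$, so we may assume that $c\rho\ge C+1$. The function
$v=\delta/r$ is a positive radial solution of $\Delta v+g'(u)v=0$ in the ball of radius
$2\rho$ of $\R^4$, with $v(0)=1$. By Harnack's inequality, $cr\le\delta\le Cr$ on
$(0,\rho_1)$. Now \eqref{eq:gap} follows from the Poincar\'e inequality
\[
\int_0^{\rho_1}\gamma^2r^3dr\le C\int_0^{\rho_1}\gamma'^2r^3dr+C\gamma(\rho_1)^2 .
\]

Combining \eqref{eq:gap} with \eqref{eq:o1} and \eqref{eq:o2}, we obtain
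\begin{equation}\label{eq:q0}
q_0(A)+CR\,A(R)^2\ge c\|A\|^2,\qquad q_0(A)\ge-CR^{-2}\|A\|^2 .
\end{equation}
By Theorem \ref{thm:1}, $L_+$ has a negative eigenvalue $\mu_1$. By \eqref{eq:q0},
$|\mu_1|\le CR^{-2}$, and the rest of the spectrum lies in $[c,\infty)$. Let $v_1>0$ be the
normalized eigenfunction. Then $\|v_1'\|\le C$, and $R\,v_1(R)^2\ge c$ by \eqref{eq:q0}.
Hence $v_1\ge cR^{-1/2}$ on $[R-c,R]$, and $\langle u,v_1\rangle^2\ge cR$. Since
$\|u\|^2\le CR^2$,
\[
\langle L_+^{-1}u,u\rangle\le\frac{\langle u,v_1\rangle^2}{\mu_1}+C\|u\|^2
\le-cR^3+CR^2<0 .
\]
Thus $q_0$ is negative at $L_+^{-1}u$, whose $q_0$-orthogonal complement is $\{u\}^\perp$.
As $q_0$ is non-degenerate of index one, it is positive definite on this complement.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
Since $u>0$ and $L_-u=0$, the operator $L_-$ is non-negative and $u$ spans its kernel.
The mode $j=1$ is complex, so it counts twice over $\R$. Hence (i) follows from
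Theorem \ref{thm:1} and Propositions \ref{prop:j2} and \ref{prop:j1} (ii).

We may assume that $\Omega<\lambda$. Then the form of $\cL$ and the form $\cQ_1+\Omega\cK$
are compact perturbations of $H^1$-coercive forms. They are therefore coercive on every
closed subspace on which they are positive definite.

To prove (ii), we treat three invariant subspaces separately.

\emph{The modes $|j|\ge2$.} The conserved form $\langle\cL\chi,\chi\rangle$ is coercive
by Proposition \ref{prop:j2}, so the flow is bounded.

\emph{The mode $j=1$.} Let $\mathcal E=\operatorname{span}\{e_0,e_1\}$, and let $\mathcal E'$
be its $\cK$-orthogonal complement. By \eqref{eq:e}, these subspaces are complementary,
invariant, and orthogonal for $\cQ_1+\Omega\cK$. This form has signature $(1,1)$ on
$\mathcal E$. By Proposition \ref{prop:j1} (i), it cannot be non-positive on a
two-dimensional subspace, so it is positive definite on $\mathcal E'$. Since it is
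conserved, the flow is bounded on $\mathcal E'$. On $\mathcal E$ the flow is affine in $t$.

\emph{The mode $j=0$.} Let $\mathcal E=\operatorname{span}\{(0,u),(L_+^{-1}u,0)\}$. This
subspace is invariant, and the flow on it is affine in $t$. By Proposition \ref{prop:j0},
$\cK$ is non-degenerate on $\mathcal E$, and $\cQ_0$ is positive definite on the
$\cK$-orthogonal complement $\{A\perp u,\ B\perp L_+^{-1}u\}$. So the flow is bounded there.

This proves the estimate in (ii). The operator $-i\cL$ is a relatively compact perturbation
of $i(\Delta-\lambda)$. Its spectrum off the imaginary axis therefore consists of
eigenvalues, and the estimate excludes them.

Finally, an odd perturbation contains only even modes $j$. By Propositions \ref{prop:j2}
and \ref{prop:j0}, $\langle\cL\chi,\chi\rangle$ is coercive on the odd functions
$\chi\in H^1$ which are orthogonal to $\phi$ and $i\phi$ for the real $L^2$ product.
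By (F1), the energy is $C^2$ on $H^1(\R^2)$, and \eqref{eq:1.3} is locally well posed there,
with conservation of mass, energy and oddness \cite{C}. In this setting, coercivity of the
Hessian on $\{\phi,i\phi\}^\perp$ implies orbital stability; see \cite[Section 3]{GSS} and
\cite{W}. Applying this criterion in the space of odd functions, we obtain (iii). \qed

\appendix
\section{Least action solutions}

The following lemma adapts the constrained minimization of \cite{BGK}.

\begin{lemma}\label{lem:A}
Assume (G1)--(G3). Then \eqref{eq:1.2} has a non-trivial solution of least action in $X$.
Every such solution is, up to sign, a ring solution.
\end{lemma}

\begin{proof}
Let $T(u)=\int_0^\infty(u'^2+m^2u^2/r^2)\,r\,dr$, and note that
$2m\|u\|_\infty^2\le T(u)$. We minimize $T$ on
\[
\mathcal C=\Big\{u\in X\setminus\{0\}\ ;\ \int_0^\infty G(u)\,r\,dr\ge0\Big\},
\]
which is non-empty by (G3). Both $T$ and $\mathcal C$ are invariant under dilations, so
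there is a minimizing sequence with $\int u_n^2\,r\,dr=1$. It is bounded in $X$, hence
$u_n^2\le C\min\{1,1/r\}$. A subsequence converges to some $u$, weakly in $X$ and locally
uniformly on $(0,\infty)$. Since $\tilde G(s)=G(s)-\frac12g'(0)s^2=o(s^2)$ at $0$,
\[
\int\tilde G(u)\,r\,dr=\lim_{n\to\infty}\int\tilde G(u_n)\,r\,dr\ge\tfrac12|g'(0)| .
\]
Thus $u\in\mathcal C$, and $u$ is a minimizer.

Let $u$ be any minimizer. Comparing with $(1-\varepsilon)u$, we see that
$\int G(u)\,r\,dr=0$. The Lagrange multiplier is positive, so a dilation of $u$ solves
\eqref{eq:1.2}. Since $|u|$ is also a minimizer, $u$ has a strict sign. Every solution in $X$
satisfies $\int G(u)\,r\,dr=0$ by \eqref{eq:EH}, so its action is $T/2$. The least action
solutions are therefore exactly the solutions which minimize $T$ on $\mathcal C$.

Let $u>0$ be one of them. Then $L_+\ge0$ on $\{g(u)\}^\perp$, so $L_+$ has at most one
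negative eigenvalue. For a component $J$ of $\{u'<0\}$, let $z$ equal $u'$ on $J$ and $0$
elsewhere. By \eqref{eq:trans},
\[
\langle L_+z,z\rangle=\int_J\Big(\frac{2m^2uu'}{r^3}-\frac{u'^2}{r^2}\Big)r\,dr<0 .
\]
Hence $\{u'<0\}$ has only one component, and $u$ is a ring solution.
\end{proof}

\end{document}
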